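\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Delaying Barriers Help to Enclose a Fire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In Bressan's firefighting problem, a circular fire grows at unit speed and must be enclosed by barriers that are built at speed $v$. A simple closed curve can do this if and only if $v>2$, and optimal strategies have been expected to be such curves. \emph{Can it pay to build a barrier that only holds the fire up and is later surrounded by it?} Kim et al.\ found such a gain in a half-plane variant with the $L_1$ metric. We show that it occurs in the original problem. For $2<v\le 2.01$, no simple closed curve minimizes the burned area or the barrier length. As $v\to2$, a delaying barrier reduces the burned area from $A$, the optimum for simple closed curves, to less than $A^{0.92}$. Delaying barriers can also lower the speed needed for containment. We prove this for certain planar fires arbitrarily close to the circular one, and for the spherical fire in every dimension $d\ge3$. There the gain over star-shaped enclosures is a factor of $d^{1/2-o(1)}$.
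\keywords{barrier, firefighting, dynamic blocking, delaying arc}
\end{abstract}

\section{Introduction and problem statement}

A firebreak can stop a fire for good, or it can force a detour and so buy time. Bressan~\cite{B07} introduced a model in which the two uses can be compared. A fire fills the unit disc and expands at unit speed. It cannot cross barriers, and these are built at a total speed of $v$. The first goal is to confine the fire to a bounded region. The second is to minimize the burned area, the barrier length, or a weighted sum of the two.

For $v>2$, two logarithmic spirals enclose the fire. For $v\le2$, no simple closed curve does~\cite{B07,BT}, and Bressan conjectured that no other barrier does either. When $v>2$, an optimal barrier exists~\cite{BDL}. Bressan and Wang~\cite{BW12b} determined the simple closed curve of least burned area, which consists of a circular arc and two spirals. It has been expected that optimal barriers are simple closed curves, so that this would solve the area problem; see Bianchini and Zizza~\cite[Sect.~1]{BZ}.

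Both goals lead to the question raised by Kim, Klein, K\"ubel, Langetepe and Schwarzwald~\cite{KKKLS}. \emph{Is anything gained by delaying barriers, which do not belong to the final enclosure?} They proved that there is a gain when an $L_1$ fire has to be kept out of a half-plane, and asked whether the same can happen when a fire has to be enclosed.

Our main result is that it happens in Bressan's original problem. For $2<v\le2.01$ we construct a barrier system that burns less area, and is shorter, than every feasible simple closed curve (Theorem~\ref{thm:hook}). In particular, the barrier of Bressan and Wang is not optimal among all barriers. The difference is large near $v=2$. The best simple closed curve and our system burn areas of
\[
\exp\Big(\frac{\pi+o(1)}{\sqrt{v-2}}\Big)
\qquad\text{and at most}\qquad
\exp\Big(\frac{\pi-0.26+o(1)}{\sqrt{v-2}}\Big),
\]
respectively. At $v=2.0001$ they differ by a factor of more than $10^9$.

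We then show that delaying barriers can decide whether containment is possible at all. There are planar fires, arbitrarily close to the circular one, that can be contained at speeds at which every simple closed curve fails (Theorem~\ref{thm:plane}). In $\RR^d$, where barriers of area $vt^{d-1}$ can be built in time $t$, no perturbation is needed. The threshold for star-shaped enclosures is $\omega_{d-1}$, the volume of the $(d-1)$-dimensional unit ball. This is Bressan's constant $2$ for $d=2$, and $\pi$ for $d=3$. For every $d\ge3$ the true threshold is strictly smaller, and for large $d$ it is $\omega_{d-1}d^{-1/2+o(1)}$ (Theorems~\ref{thm:space} and~\ref{thm:high}). Thus the analogue of Bressan's conjecture fails in all higher dimensions. The conjecture itself, for the exactly circular fire in the plane, is neither used nor decided here.

\subsection{Related work}

For arbitrary barriers in the plane, Bressan's lower bound of $1$ on the speed was raised to $1.5$ by Schmidt~\cite{S} and to $1.6262$ by Bressan and Talamini~\cite{BT}. Schmidt also describes, as the best strategy known, a straight segment followed by two spirals. Our construction begins in the same way.

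Its last stage uses an idea from the half-plane problem of Bressan and Wang~\cite{BW09}: a single spiral, built at any speed above $1$, can trap a fire against an existing wall. A spiral that has only its own earlier rounds to close against needs speed above $2.6144\ldots$~\cite{BBFJ,KLL,BZ}. Our observation is that one arm of the two-spiral strategy can serve as the wall. As in~\cite{KKKLS}, the saving arises while the fire runs along the back of a barrier that has already been paid for.

Necessary conditions for optimality are derived in~\cite{BW12a}, and optimal barriers are known to be nowhere dense~\cite{BC}. An analysis of barriers with one internal arc for $v<2$ is reported in~\cite[Sect.~1]{BZ}. In higher dimensions, firefighting has been studied on grids~\cite{DH,ABK}, where $t^{d-1}$ is the critical order of the total budget.

Sections~\ref{sec:model} and~\ref{sec:pre} set up the model and two lemmas. Section~\ref{sec:lower} proves the lower bounds, mostly for strategies without delaying barriers. Section~\ref{sec:upper} gives the constructions.

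\section{Model}\label{sec:model}

The shape of the fire is a compact convex set $F=-F\subset\RR^d$ that contains the unit ball. We write $\|\cdot\|$ for the norm with unit ball $F$, and $|\cdot|$ for the Euclidean norm. Unless stated otherwise, $F$ is the Euclidean unit ball. Its volume is $\omega_d$, and its surface area is $d\omega_d$. Logarithms are natural.

A \emph{barrier system} $\Gamma$ is a finite union of compact rectifiable curves, or of compact pieces of Lipschitz hypersurfaces if $d\ge3$, that misses the origin. The \emph{burned region} is the component of $\RR^d\setminus\Gamma$ that contains the origin. If it is bounded, $\Gamma$ \emph{contains} the fire.

For $x\notin\Gamma$, the \emph{arrival time} $T(x)$ is the infimum of the $\|\cdot\|$-lengths of the paths from $0$ to $x$ that avoid $\Gamma$. For $x\in\Gamma$ it is the lower limit of $T(y)$ as $y\to x$ with $y\notin\Gamma$. Clearly $T(x)\ge\|x\|$. Using the terms of~\cite{KKKLS}, we define the \emph{consumption} and the \emph{consumption ratio} by
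\[
\CC(t):=\mathcal H^{d-1}\big(\{x\in\Gamma: T(x)\le t\}\big),\qquad \QQ(t):=\CC(t)/t^{d-1},
\]
where $\mathcal H^{d-1}$ is Euclidean length or surface area.

We set the clock so that building starts at time $1$, when the fire fills $F$. Accordingly, $\Gamma$ is \emph{feasible at speed $v$} if it misses the interior of $F$ and
\begin{equation}\label{eq:feas}
\CC(t)\le v\,(t-1)^{d-1}\qquad\text{for all }t\ge1 .
\end{equation}
This says that every piece can be built before the fire arrives. In the plane it is the standard static form of Bressan's problem~\cite{BW10}. For the spherical fire in $\RR^d$, let $v_d$ be the infimum of the speeds at which some feasible system contains the fire.

We compare general systems with two restricted classes. A \emph{Jordan barrier} is a rectifiable simple closed curve around the origin in the plane. A barrier is \emph{star-shaped} if it is the boundary of a bounded open set that is star-shaped about the origin. Then the fire is never delayed, and $T(x)=\|x\|$ on $\Gamma$. We use the second class for $d\ge3$, because there a tube of negligible area can join an inner obstacle to the enclosing surface.

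\section{Prerequisites}\label{sec:pre}

The shift by $1$ in~\eqref{eq:feas} affects the burned area, but not the threshold speed.

\begin{lemma}\label{lem:scale}
If $\Gamma$ contains the fire and $v>\sup_{t>0}\QQ(t)$, then some dilate of $\Gamma$ contains the fire and is feasible at speed $v$.
\end{lemma}
\begin{proof}
Let $u=\sup\QQ$ and $t_0=\min_\Gamma\|x\|>0$. The consumption of $s\Gamma$ is $s^{d-1}\CC(t/s)\le ut^{d-1}$, and it vanishes for $t<st_0$. If $s$ is large, then $st_0>1$ and $ut^{d-1}\le v(t-1)^{d-1}$ for all $t\ge st_0$. \qed
\end{proof}

The next lemma says that the fire can follow the inner side of a Jordan barrier. This is evident for polygons, but we need it for all rectifiable curves.

\begin{lemma}\label{lem:lip}
Let $\Gamma$ be a Jordan barrier, and let $\ell$ denote Euclidean distance along $\Gamma$. Then $T$ is finite on $\Gamma$, and $|T(x)-T(x')|\le\ell(x,x')$ for $x,x'\in\Gamma$.
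\end{lemma}
\begin{proof}
Let $f$ map the unit disc conformally onto the burned region $\Omega$. It extends to a homeomorphism of the closures, and $f'$ lies in the Hardy space $H^1$ because $\Gamma$ is rectifiable~\cite[Chs.~2 and~6]{P}. Hence, as $r\to1$, the length of $f(rI)$ tends to that of $f(I)$, uniformly over all arcs $I$ of the unit circle.

Let $y,y'\in\Omega$ have nearest points $z,z'$ on $\Gamma$. As $r\to1$, the image of the circle of radius $r$ meets the segments $yz$ and $y'z'$ in points that tend to $z$ and $z'$. So $|T(y)-T(y')|\le|y-z|+\ell(z,z')+|z'-y'|$. Now let $y\to x$ and $y'\to x'$. \qed
\end{proof}

For a speed $v>2$ we will use the abbreviations
\begin{equation}\label{eq:par}
\kappa:=\sqrt{v^2/4-1},\qquad m:=\frac{v}{2\kappa},\qquad
R:=m^2\exp\Big(\frac{\pi/2+\arctan\kappa}{\kappa}\Big).
\end{equation}
They satisfy $\sqrt{m^2-1}=1/\kappa$ and $vm-2/\kappa=2\kappa$. As $v\to2$, we have $\kappa\sim\sqrt{v-2}$ and $\log R^2\sim\pi/\kappa$.

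\section{Lower bounds}\label{sec:lower}

\subsection{The area inside a Jordan barrier}

Let $2<v\le2.01$, so that $\kappa<0.1002$, and let $\Gamma$ be a feasible Jordan barrier for the circular fire. The optimal shape is known from~\cite{BW12b}, but we need an explicit bound and derive it directly.

Call a point of $\Gamma$ \emph{visible} if it is the first point of $\Gamma$ on its ray from the origin. Let $\Phi(t)\in[0,2\pi]$ be the measure of the directions whose visible point has distance at most $t$. We bound how fast $\Phi$ can grow.

Parametrize $\Gamma$ by arc length $s$. Let $\tau(s)$ be the arrival time, $\vartheta(s)$ the polar angle, and $\chi(s)$ the indicator of visibility. By Lemma~\ref{lem:lip}, $\tau$ is $1$-Lipschitz. On the visible set it equals the distance from the origin, so the two functions have the same derivative almost everywhere on that set. Therefore
\begin{equation}\label{eq:unit}
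(\tau')^2+\chi\,\tau^2(\vartheta')^2\le1\qquad\text{almost everywhere.}
\end{equation}
Put $t_0=\min\tau\ge1$ and
\[
W(u)=\min\{1/t_0,\ m/u\}\quad(u\ge1),\qquad \lambda(u)=\sqrt{W(u)^2-u^{-2}}\quad(u\ge t_0).
\]
The weight $W$ plays the role of the ``value of time'' in~\cite{BW12a}. By~\eqref{eq:unit} and the Cauchy--Schwarz inequality,
\[
\lambda(\tau)|\tau'|+\chi|\vartheta'|\le W(\tau).
\]
We integrate this over $\{\tau\le t\}$, where $t_0\le t\le\max\tau$. Since $\Gamma$ is closed, $\tau$ takes every value in $(t_0,t)$ at least twice. So the first term contributes at least $2\int_{t_0}^t\lambda$. The second contributes at least $\Phi(t)$. The right side gives $W(t)\CC(t)-\int_1^t\CC W'$, which is at most $v\int_1^tW$ by~\eqref{eq:feas} and $W'\le0$. Hence
\[
\Phi(t)\le v\Big(1-\frac1{t_0}\Big)+\int_{t_0}^t\big(vW(u)-2\lambda(u)\big)\,du .
\]
The integrand is positive, so this also holds for $t>\max\tau$. For $u\ge mt_0$ the integrand equals $2\kappa/u$. Its integral over $[t_0,mt_0]$ is
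\[
v(m-1)-2\int_1^m\sqrt{1-u^{-2}}\,du=v(m-1)-\frac2\kappa+\pi-2\arctan\kappa .
\]
Altogether, for $t\ge t_0$,
\[
\Phi(t)\le\pi-2\arctan\kappa+2\kappa\Big(1-\frac m{t_0}+\max\Big\{0,\ \log\frac{t}{mt_0}\Big\}\Big).
\]

For $t\le mt_0$ we get $\Phi(t)\le\pi+2(\kappa-\arctan\kappa)<2\pi-3$. For $t\ge mt_0$ we use $1-m/t_0\le\log(t_0/m)$ and get $\Phi(t)\le2\pi-2\kappa\log(R/t)$. In both cases
\[
2\pi-\Phi(t)\ge\min\{3,\ 2\kappa\log(R/t)\}\qquad(0<t<R).
\]
The left side measures directions in which the fire gets beyond distance $t$. So the burned area is at least
\[
\int_0^R\min\{3,\ 2\kappa\log(R/t)\}\,t\,dt=\int_0^3\frac{R^2}{2}e^{-\theta/\kappa}\,d\theta .
\]
Moreover, $\Gamma$ has a point at distance at least $R$ from the origin, and another point on the opposite ray.

\begin{theorem}\label{thm:jordanarea}
For $2<v\le2.01$, every feasible Jordan barrier for the circular fire has length at least $2R$ and burns an area of at least $\frac\kappa2R^2(1-e^{-3/\kappa})$.
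\end{theorem}

\subsection{The speed needed by a Jordan barrier}

Now let $F$ be any planar fire shape, and let $a=\max_F|x|$. The line through $0$ and a farthest point of $F$ first meets a given Jordan barrier in two points $p_+$ and $p_-$, one on each side of the origin. Their arrival times are $t_\pm=|p_\pm|/a$. Put $X=t_++t_-$.

The points $p_\pm$ split the barrier into arcs $\Gamma_1$ and $\Gamma_2$, numbered so that $t:=\max_{\Gamma_1}T\le\max_{\Gamma_2}T$. At time $t$, all of $\Gamma_1$ is consumed. So are two non-overlapping subarcs of $\Gamma_2$ that lead from $p_+$ and $p_-$ to points with $T=t$. By Lemma~\ref{lem:lip}, each of $\Gamma_1$ and $\Gamma_2$ contributes at least $2t-X$. Also, $\Gamma_1$ has length at least $|p_+-p_-|=aX$. Thus
\[
\CC(t)\ge\max\{4t-2X,\ 2t+(a-1)X\}\ge\frac{4a}{a+1}\,t ,
\]
where we use the first term if $X\le2t/(a+1)$ and the second otherwise.

We can say more if $F$ is the ellipse with horizontal semi-axis $a\ge3$ and vertical semi-axis $1$, and the barrier is also star-shaped. Divide the first coordinate by $a$. In these \emph{round coordinates} the fire is circular, and a barrier segment with vector $(x,y)$ costs $\sqrt{a^2x^2+y^2}\ge\sqrt{9x^2+y^2}$. Scale so that $t=1$. Then $p_\pm=(\pm t_\pm,0)$ with $t_\pm\le1$, and barrier points with $T=1$ lie on the unit circle.

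Joining $(r,0)$, $0\le r\le1$, to a point $(x,y)$ of this circle costs at least $1-r^2$. Indeed, the minimum of $9(x-r)^2+1-x^2$ over $|x|\le1$ is $1-9r^2/8$ for $r\le8/9$ and $9(1-r)^2$ otherwise, and in each case it is at least $(1-r^2)^2$. So $\Gamma_2$ contributes at least $2-X^2$.

The arc $\Gamma_1$ passes through a point $(x,y)$ of the circle. It costs at least $\sqrt{9Z^2+4(1-x^2)}$, where $Z=|x-t_+|+|x+t_-|\ge\max\{X,|x|\}$. This is at least $\sqrt{4+5X^2}$ and at least $3X$. The first bound is at least $2+X^2$ for $X\le1$, and the second for $1\le X\le2$. Hence $\CC(t)\ge4t$.

\begin{theorem}\label{thm:jordanspeed}
A Jordan barrier for the fire shape $F$ needs speed $v>4a/(a+1)$, where $a=\max_F|x|$. If $F$ is an ellipse with semi-axes $a\ge3$ and $1$, a star-shaped Jordan barrier needs speed $v>4$.
\end{theorem}

For $a=1$ the first statement is the known bound $v>2$.

\subsection{The speed needed in space}

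Let the fire be spherical, and let $\Gamma$ bound a star-shaped set $K$. By continuity, $K$ fills exactly half of the ball of some radius $t$ about the origin. A set that fills half of this ball has boundary area at least $\omega_{d-1}t^{d-1}$ inside it, by the relative isoperimetric inequality~\cite{BS,M}. Hence $\CC(t)\ge\omega_{d-1}t^{d-1}$.

For arbitrary feasible systems we carry the isoperimetric argument of Bressan and Talamini~\cite[Sect.~3]{BT} over to $\RR^d$. Let $V(t)$ be the volume of $\{x\notin\Gamma:T(x)<t\}$. The boundary of this set has area at least $d\omega_d^{1/d}V(t)^{1-1/d}$. At most $vt^{d-1}$ of it lies on $\Gamma$, and $T=t$ on the rest. Since $T$ is locally $1$-Lipschitz in the burned region, the coarea formula gives
\[
V(t)\ge\omega_d+\int_1^t\Big(d\omega_d^{1/d}V(s)^{1-1/d}-vs^{d-1}\Big)\,ds .
\]
Put $c=1-1/d$ and suppose that $v\le\omega_dc^{d-1}$. If $V(s)\ge\omega_d(cs)^d$ on $[1,t)$, the integrand is at least $d\omega_dc^ds^{d-1}$, and so $V(t)\ge\omega_d(ct)^d+\omega_d(1-c^d)$. As $V$ is nondecreasing, the assumed inequality extends beyond $t$. It therefore holds for all times, and the fire is not contained. Finally, $c^{d-1}>1/e$.

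\begin{theorem}\label{thm:spacelower}
For the spherical fire in $\RR^d$, a star-shaped barrier needs speed $v>\omega_{d-1}$. For arbitrary barrier systems, $v_d>\omega_d/e$.
\end{theorem}

\section{Upper bounds}\label{sec:upper}

We first explain why two spirals are wasteful when $v$ is close to $2$. Each arm is built at speed $v/2$ and barely outruns the fire. While the radius grows by a factor of $e$, it turns only by the small angle $\kappa$. A single arm built at full speed would turn by more than $\sqrt3$. So once the opening between the arms is narrow, we abandon one of them. The fire flows around its end and back along its outer side, where nothing has to be built. Meanwhile the other arm swings around and traps it.

\subsection{The hook}

Identify the plane with $\mathbb C$. Let $2<v\le2.01$, with $\kappa,m,R$ as in~\eqref{eq:par}; note that $m>10$. For a parameter $k\in[3/2,\,7/4]$ put
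\[
q=e^{-\pi/k},\qquad \alpha=k\log(1+q),\qquad b=Re^{-\alpha/(2\kappa)},\qquad p=be^{i\alpha/2}.
\]
Here $\alpha<0.27$, so $b>m^2e^{14}$. We use the following curves, shown in Fig.~\ref{fig:hook}.
\begin{enumerate}
\item[(a)] The segment from $-m-im/\kappa$ to $-m+im/\kappa$. Its ends have modulus $m^2$ and arguments $\pm(\pi/2+\arctan\kappa)=\pm\kappa\log(R/m^2)$.
\item[(b)] The two arms $r\,e^{\pm i\kappa\log(R/r)}$, $m^2\le r\le b$. They lead from the ends of (a) to $p$ and $\bar p$.
\item[(c)] The spiral $\bar p\,e^{\varphi/k+i\varphi}$, $0\le\varphi\le\alpha$. It leads from $\bar p$ to $p'=(1+q)p$.
\item[(d)] The spiral $p+qp\,e^{\varphi/k+i\varphi}$, $0\le\varphi\le\pi$. It leads from $p'$ to $0$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=6.5]
\draw[line width=1.8pt,domain=0:6,samples=70] plot ({exp(-\x)*cos(7.63+5.73*\x)},{exp(-\x)*sin(7.63+5.73*\x)});
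\draw[thick,domain=0:6,samples=70] plot ({exp(-\x)*cos(7.63+5.73*\x)},{-exp(-\x)*sin(7.63+5.73*\x)});
\draw[thick,domain=0:15.26,samples=20] plot ({exp(\x/99.9)*cos(\x-7.63)},{exp(\x/99.9)*sin(\x-7.63)});
\draw[thick,domain=0:180,samples=90] plot ({0.9911+0.165*exp(\x/99.9)*cos(\x+7.63)},{0.1328+0.165*exp(\x/99.9)*sin(\x+7.63)});
\draw[dashed] (0.9911,0.1328)--(1.1547,0.1547);
\fill (0,0) circle (0.007) node[left]{$0$};
\fill (0.9911,0.1328) circle (0.007) node[above]{$p$};
\fill (0.9911,-0.1328) circle (0.007) node[below]{$\bar p$};
\fill (1.1547,0.1547) circle (0.007) node[right]{$p'$};
\node at (0.7,0) {$K$};
\node at (0.62,0.34) {$H$};
\node at (1.07,0.10) {$G$};
\node at (0.5,-0.15) {(b)};
\node at (1.14,-0.02) {(c)};
\node at (0.22,0.42) {(d)};
\end{tikzpicture}
\caption{The hook for $v=2.01$. The bold arm is burned from both sides. The initial fire and the segment (a) are too small to be seen.}
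\label{fig:hook}
\end{figure}

Let $G$, the \emph{gate}, be the open segment between $p$ and $p'$. Together with (a)--(c) it bounds an open star-shaped region $K$. Let $H$ be the open region between (d) and the segment $[0,p']$. The \emph{hook} $\Gamma$ consists of (a), (b), (c) and the part of (d) that is not in $K$.

The regions $K$ and $H$ adjoin the gate from opposite sides, so $U=K\cup G\cup H$ is open. As $[0,p)\subset K$, the boundary of $U$ lies in $\Gamma$. Hence the fire is confined to $U$.

We now bound the consumption. For (a)--(c) we only use $T(x)\ge|x|$. For $m\le t\le m^2$, the part of (a) within radius $t$ has length $2\sqrt{t^2-m^2}$. This function is concave, and $v(t-1)$ is its tangent at $t=m^2$. From there to radius $b$, the two arms add length $2\sqrt{1+\kappa^2}=v$ per unit of radius. From radius $b$ to $b+qb$, the spiral (c) adds $\sqrt{1+k^2}$ per unit.

A path that avoids $\Gamma$ and leads from $0$ to a point $y\notin\overline K$ must pass through some $z\in G$. Its length is at least
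\begin{equation}\label{eq:gate}
|z|+|y-z|=b+|z-p|+|y-z|\ge b+|y-p| .
\end{equation}
So $T(x)\ge b+|x-p|$ on the remaining part of $\Gamma$. Along (d), this bound increases from $b+qb$ to $2b$, and again the length grows by $\sqrt{1+k^2}$ per unit. We obtain $\CC(t)\le v(t-1)$ for $1\le t\le b$, and
\begin{equation}\label{eq:late}
\CC(t)\le v(b-1)+\sqrt{1+k^2}\,(t-b)\qquad\text{for }t\ge b .
\end{equation}
We choose $k=\sqrt{v^2-1}$. Then $\Gamma$ is feasible, and its length is less than $2vb$.

It remains to estimate the area of $U$. The part of $K$ within radius $b$, the rest of $K$, and $H$ have areas at most
\begin{align*}
\pi m^4+\int_0^b2\kappa\log(R/r)\,r\,dr&=\pi m^4+\tfrac12(\alpha+\kappa)b^2,\\
\tfrac12b^2\int_0^\alpha(e^{2\varphi/k}-1)\,d\varphi&=\tfrac k4(2q+q^2)b^2-\tfrac12\alpha b^2,\\
\tfrac12q^2b^2\int_0^\pi e^{2\varphi/k}\,d\varphi&=\tfrac k4(1-q^2)b^2 .
\end{align*}
The sum is $\pi m^4+\big(\frac\kappa2+\frac k4(1+2q)\big)b^2$. In our range of $v$,
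\[
\kappa<0.1002,\quad \sqrt3<k<1.744,\quad q<0.1651,\quad \alpha>\sqrt3\log\big(1+e^{-\pi/\sqrt3}\big)>0.26 .
\]
So the burned area is less than $0.631\,b^2<0.631\,R^2e^{-0.26/\kappa}$. We divide this, and the length, by the bounds of Theorem~\ref{thm:jordanarea}. The two resulting ratios below increase with $\kappa$ in our range, so it suffices to evaluate them at $\kappa=0.1002$.

\begin{theorem}\label{thm:hook}
Let $2<v\le2.01$ and $\kappa=\sqrt{v^2/4-1}$. The hook $\Gamma$ is feasible at speed $v$ and contains the circular fire. For every Jordan barrier $J$ that is feasible at speed $v$,
\begin{align*}
\frac{\text{burned area of }\Gamma}{\text{burned area of }J}&\le\frac{1.27}{\kappa}\,e^{-0.26/\kappa}<0.95,\\
\frac{\text{length of }\Gamma}{\text{length of }J}&\le2.01\,e^{-0.13/\kappa}<0.55 .
\end{align*}
In particular, no simple closed curve minimizes the burned area, the length, or any positive combination of the two.
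\end{theorem}

If we instead continue both arms (b) to radius $R$, we get the Jordan barrier described in~\cite{S}. It burns at most $\pi m^4+\frac\kappa2R^2$, so the area bound of Theorem~\ref{thm:jordanarea} is asymptotically tight. This gives the two rates stated in the introduction. Their exponents have the ratio $(\pi-0.26)/\pi<0.92$.

\subsection{Lowering the speed in the plane}

Call a fire shape $F$ \emph{nearly circular} if it is not the unit disc, but agrees with it in all directions that make an angle of at least $\beta=1/20$ with the real axis. Such shapes can be smooth, strictly convex and arbitrarily close to the disc. They lie between the tangents of the disc at $\pm e^{\pm i\beta}$, so
\[
\|x\|\ge|x|\cos\beta\ge0.9987\,|x| .
\]
We call the two sectors of exceptional directions \emph{fast}. The hook can cross both at times when it has speed to spare.

Take $2<v\le2.01$ and $k=3/2$. Then $\alpha/2>0.087$, so the arms and the gate avoid the fast sectors.

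The fast part of (a) has length less than $0.11m$ and is not reached before time $0.99m$. Since $0.11m<2(0.99m-1)$, condition~\eqref{eq:feas} holds up to time $m/\cos\beta$. After that, the fast part lies within radius $t$, and our earlier bound for (a) and (b) applies.

On the fast part of (c) we have $\varphi>0.037$, so $|x|>1.02\,b$, that is, $|x|<51(|x|-b)$. Hence on all of (c)
\[
T(x)-b\ge\|x\|-b\ge(1-51\cdot0.0013)(|x|-b)\ge0.93\,(|x|-b).
\]
Inequality~\eqref{eq:gate} holds with $\|\cdot\|$ in place of $|\cdot|$ and gives $T(x)-b\ge0.93\,|x-p|$ on the rest of $\Gamma$. So~\eqref{eq:late} holds with $\sqrt{1+k^2}/0.93<2$ in place of $\sqrt{1+k^2}$, and the hook is feasible.

The same idea works for elongated ellipses, using only horizontal and vertical segments. Let $F$ have semi-axes $a\ge3$ and $1$. We use round coordinates, where vertical segments cost $1$ and horizontal segments cost $a$ per unit. Put $h=100a^2$. Let $\Gamma$ consist of the boundary of the L-shaped region
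\[
\big([-1,1]\times[0,\,h+4a]\big)\ \cup\ \big([-1,\,1+20a]\times[-2h,0]\big)
\]
and the delaying segment from $(1,0)$ to $p=(1,-h)$. To reach a point $y$ to the right of this segment, the fire must pass through a point $z=(1,-h-s)$ with $s>0$. So $T(y)\ge h+s+|y-z|\ge h+|y-p|$.

At time $h+u$, $u\ge0$, the pieces therefore contribute at most:
\begin{itemize}
\item $4h+u+2\min\{u,4a\}$ for the vertical walls with abscissa $\pm1$;
\item $2a$ for the top, and only if $u\ge4a$;
\item $2u$ for the right wall, and only if $u\ge20a$;
\item $40a^2+2a$ for the other two horizontal sides, and only if $u\ge h$.
\end{itemize}
Checking the sum at $u=4a$, $20a$ and $h$ shows that $\CC(h+u)\le4h+3.5u$ throughout. For $1\le t\le h+1$ only the first two walls are touched, and $\CC(t)\le4\sqrt{t^2-1}$. Together these give $\sup\QQ<4$. We apply Lemma~\ref{lem:scale} and compare both constructions with Theorem~\ref{thm:jordanspeed}.

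\begin{theorem}\label{thm:plane}
A nearly circular fire can be contained at every speed $v>2$, whereas Jordan barriers need $v>4a/(a+1)>2$, where $a=\max_F|x|$. An elliptical fire with semi-axes $a\ge3$ and $1$ can be contained at some speed $v<4$, whereas star-shaped Jordan barriers need $v>4$.
\end{theorem}

\subsection{Lowering the speed in space}

Let $d\ge3$ and $n=d-1$. A hyperplane is consumed at the critical ratio $\omega_n$ in the limit. Delaying the fire along it by a constant saves an area of order $t^{n-1}$. Since $n\ge2$, this eventually pays for any fixed delaying barrier. We use the surplus to bend the hyperplane into a cone.

Measure latitude from the hyperplane $x_d=0$. Put $\beta=1/(4n)$ and $\delta=1-\cos(\beta/2)$, and define a small angle $\eta$ by $\sin\eta=\delta/4$. The delaying barrier is the \emph{belt} of the unit sphere between the latitudes $\pm\beta$. Its area is at most $2\beta n\omega_n=\omega_n/2$.

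Suppose that $|x|>1$ and that $x$ has latitude less than $\beta/2$ in absolute value. A path to $x$ must cross the unit sphere at a point $y$ whose angle with $x$ exceeds $\beta/2$. Its length is at least $1+|x-y|\ge1+|x|-\cos(\beta/2)$. So
\begin{equation}\label{eq:belt}
T(x)\ge|x|+\delta .
\end{equation}

The enclosure begins with the cone of points
\[
x=(s\cos\eta\cdot\xi,\ -2+s\sin\eta),\qquad s\ge0,\quad \xi\in\RR^n,\ |\xi|=1 .
\]
Its area up to parameter $s$ is $ws^n$, where $w=\omega_n\cos^{n-1}\eta$ lies strictly between $\omega_n/2$ and $\omega_n$. We claim that $T(x)^n\ge s^n+1$ on the cone. Note that $|x|^2=s^2-4s\sin\eta+4$.

If $s\sin\eta\le1/2$, then $|x|^2\ge s^2+2$, and the claim follows from $n\ge2$. Otherwise the tangent of the latitude lies in $[-3\tan\eta,\tan\eta]$. As $3\tan\eta<\delta<\beta/2$, inequality~\eqref{eq:belt} applies and gives $T(x)\ge s-2\sin\eta+\delta=s+\delta/2$. Now $s>2/\delta$, so $T(x)^n\ge s^n+ns^{n-1}\delta/2\ge s^n+1$.

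Belt and cone are thus untouched before time $1$. For $t\ge1$ their consumption is at most $\omega_n/2+w(t^n-1)\le wt^n$.

To close the cone, fix $w'>w$ and cut it off at a large distance $r_0$ from the origin. Its rim makes an angle $\psi_0$ with the positive $x_d$-axis, and $\psi_0\to\pi/2-\eta$ as $r_0\to\infty$. Attach the surface of revolution whose angle at distance $r\ge r_0$ is $\psi(r)=\psi_0-\varepsilon\log(r/r_0)$, up to the point where $\psi=0$. The result encloses the origin. For large $r_0$ and small $\varepsilon>0$, the area of the new part grows with $r$ at the rate
\[
n\omega_n\big(r\sin\psi(r)\big)^{n-1}\sqrt{1+\varepsilon^2}\le nw'r^{n-1}.
\]
The belt and the truncated cone have total area $(w+o(1))r_0^n\le w'r_0^n$. Hence $\QQ(t)\le w'$ for all $t$, and Lemma~\ref{lem:scale} yields $v_d\le w$.

With $\eta=0$ and no belt, only the first case of the claim occurs. The same construction then gives a star-shaped barrier for every speed above $\omega_n$, matching Theorem~\ref{thm:spacelower}.

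\begin{theorem}\label{thm:space}
Let $d\ge3$. A star-shaped barrier can contain the spherical fire if and only if $v>\omega_{d-1}$. With one delaying barrier a strictly smaller speed suffices, so $v_d<\omega_{d-1}$. In particular, $v_3<\pi$.
\end{theorem}

\subsection{Improving the upper bound in high dimension}

The gain from one belt is tiny. For large $d$ we use $d$ delaying barriers that push the fire in orthogonal directions, so that their delays add up. All asymptotic notation refers to $d\to\infty$, and again $n=d-1$.

Let $g$ be a standard Gaussian vector in $\RR^d$, so that $g/|g|$ is uniform on the unit sphere. Let $\Psi(s)=\Pr(g_1\ge s)$, and define $z$ by $d\,\Psi(z)=50\log^2d$. Then $z\to\infty$ and $z^2\le2\log d$. We use two standard facts. First, $\Psi(s)\sim e^{-s^2/2}/(s\sqrt{2\pi})$, so for fixed $c$
\[
\Psi\big(z+(c+o(1))/z\big)=(e^{-c}+o(1))\,\Psi(z).
\]
Second, with probability $1-o(1/d)$ the ratio $|g|/\sqrt d$ differs from $1$ by at most $d^{-1/3}=o(z^{-2})$.

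The enclosure is the unit sphere. The delaying barriers are the caps
\[
D_i=\{x:\ |x|=r_i,\ x_i\ge r_iz/\sqrt d\,\},\qquad r_i=2^{-i/d},\quad i=1,\dots,d .
\]
By the two facts, each covers a fraction $\mu\le(50+o(1))\log^2d/d$ of its sphere. Their consumption at time $t$ is at most
\begin{equation}\label{eq:caps}
d\omega_d\,\mu\sum_{r_i\le t}r_i^n\le3d\omega_d\,\mu\,t^n\le(150+o(1))\,\omega_d\log^2d\cdot t^n .
\end{equation}

Call a coordinate \emph{large} if it exceeds $(z+1.5/z)/\sqrt d$. Call a point of the unit sphere \emph{shielded} if it has at least $5\log^2d$ large coordinates. The number of indices with $g_i\ge z+2/z$ is binomial with mean $(50e^{-2}+o(1))\log^2d$, and $50e^{-2}>6$. By Chernoff's bound and the second fact, all but a fraction $o(1/d)$ of the sphere is shielded.

We claim that no shielded point $\theta$ is reached before time $t_*=d^{1/n}$. Otherwise there are paths $\gamma$ of length $L<t_*$ that avoid the caps and lead from $0$ to points $x$ arbitrarily close to $\theta$. We may assume that $|x|>r_1$ and that the large coordinates of $\theta$ are large for $x$. Parametrize $\gamma$ on $[0,1]$ with constant speed, and let $f(s)=sx-\gamma(s)$.

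Let $x_i$ be large. The path crosses the sphere of radius $r_i\ge1/2$ outside $D_i$, at some parameter $s_i\ge r_i/t_*$. Since $t_*=1+o(z^{-2})$, for large $d$ we have
\[
f_i(s_i)\ge\frac{r_i}{\sqrt d}\Big(\frac{z+1.5/z}{t_*}-z\Big)\ge\frac1{2z\sqrt d}.
\]
As $f_i(0)=f_i(1)=0$, it follows that $\int_0^1(f_i')^2\ge\big(\int_0^1|f_i'|\big)^2\ge1/(z^2d)$. Summing over the large coordinates gives
\[
L^2-|x|^2=\int_0^1|f'|^2\ge\frac{5\log^2d}{z^2d}\ge\frac{2.5\log d}{d}.
\]
For $x\to\theta$ this contradicts $t_*^2-1=(2+o(1))\log d/d$, and the claim is proved.

So for $1\le t<t_*$, an area of at most $\omega_d$ of the unit sphere is consumed. For $t\ge t_*$, its whole area is $d\omega_d\le\omega_dt^n$. We add~\eqref{eq:caps} and apply Lemma~\ref{lem:scale}. Together with Theorem~\ref{thm:spacelower} and $\omega_d/\omega_{d-1}\sim\sqrt{2\pi/d}$, this determines $v_d$ up to a factor $O(\log^2d)$.

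\begin{theorem}\label{thm:high}
For all sufficiently large $d$, we have $\omega_d/e<v_d\le151\,\omega_d\log^2d$. Hence $v_d=\omega_{d-1}\,d^{-1/2+o(1)}$.
\end{theorem}

\section{Conclusion}

Delaying barriers are useful for enclosing a fire. For speeds slightly above $2$, no optimal solution of Bressan's problem is a simple closed curve. A small change in the shape of the fire, or one more dimension, lets them lower the necessary speed as well. In particular, there is no procedure valid for all nearly circular fires that turns a successful strategy into a simple closed curve at the same speed.

We have not optimized the constants, and we do not claim that the hook is optimal. It would be interesting to know the true growth rate of the least burned area as $v\to2$, and the range of speeds in which delaying barriers reduce it. We also leave open the value of $v_3$, and whether $v_d/\omega_d$ is bounded.

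\end{document}
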